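\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Cyclic sieving for generalized cluster complexes]{Cyclic Sieving for Generalized Cluster Complexes by Periodic Words and a Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eu and Fu proved cyclic sieving for the faces of the generalized cluster complexes of types $A_n$, $B_n$, $D_n$ and $I_2(a)$, and verified it by computer for the facets of the cluster complexes of exceptional type. We give a shorter proof of both results. In types $A_n$, $B_n$ and $D_n$, one lemma on periodic words counts the fixed faces of every rotation. In the exceptional types, the Hopf trace formula and a small hand calculation replace the computer.
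\end{abstract}

\maketitle

\section{Introduction}

Let a finite cyclic group $C$ act on a finite set $X$, and let $X(q)\in\ZZ[q]$. Following Reiner, Stanton and White \cite{RSW}, one says that \emph{cyclic sieving} holds for $(X,X(q),C)$ if an element of order $d$ in $C$ has exactly $X(\omega)$ fixed points whenever $\omega$ is a primitive $d$-th root of unity. One of their examples is the rotation of polygon dissections with a given number of diagonals.

Such dissections are the faces of the type $A$ cluster complex of Fomin and Zelevinsky \cite{FZ}. More generally, Fomin and Reading \cite{FR} attach a complex $\Delta^s(\Phi)$ to an irreducible root system $\Phi$ and an integer $s\ge1$. It carries a rotation $\Gamma_s$, through which the group $C=\ZZ/(sh+2)$ acts, not always faithfully. Here $h$ is the Coxeter number. A \emph{$k$-face} is a face with $k$ vertices, and a \emph{facet} is a maximal face. We reprove the following two theorems of Eu and Fu \cite{EF}.

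\begin{thm}\label{thm:faces}
Let $\Phi$ be of type $A_{n-1}$, $B_n$, $D_n$ or $I_2(a)$. For all $s$ and $k$, cyclic sieving holds for the action of $\ZZ/(sh+2)$ on the $k$-faces of $\Delta^s(\Phi)$, with the polynomials \eqref{eq:G}, \eqref{eq:H}, \eqref{eq:F} and \eqref{eq:I}, respectively.
\end{thm}

\begin{thm}\label{thm:facets}
Let $\Phi$ be any irreducible root system, with degrees $d_1,\dots,d_n$. Cyclic sieving holds for the action of $\ZZ/(h+2)$ on the facets of $\Delta(\Phi)=\Delta^1(\Phi)$, with the polynomial
\[
\Cat(\Phi,q)=\prod_{i=1}^n\frac{[h+d_i]_q}{[d_i]_q}.
\]
\end{thm}

In the classical types, Eu and Fu use four recursive bijections, which remove ears from a polygon in the manner of Przytycki and Sikora \cite{PS}, Tzanaki \cite{Tz} and Fomin and Reading \cite{FR}. They treat half-turns separately and quote the face numbers. In the exceptional types they list all orbits by computer.

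Later work refines their results. Adams and Banaian \cite{AB} and Bousquet-M\'elou and Krattenthaler \cite{BK} prescribe the cell sizes in type $A$. Pouillart \cite{Po} prescribes the parabolic type of a face, again with a type-by-type proof, and Josuat-Verg\`es \cite{JV} conjectures a representation-theoretic extension. Face numbers by parabolic type are obtained without the classification in \cite{DJ}. They are also treated by twisted traces in \cite{Ch}, of which we have seen only excerpts. None of these results is used here.

Our proof has two parts.
\begin{itemize}
\item We unroll a symmetric dissection onto the integers and write it in Polish notation. This code is classical \cite{Ra}, and it records the same kind of data as the bijections above. The point is that a letter of a periodic word may never be closed, and that such letters are exactly the diameters of type $D$. One explicit bijection then covers all three types and all rotations, and gives the face numbers as well.
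\item The cluster complex is a sphere, so the Hopf trace formula expresses the number of fixed facets through smaller fixed faces. In the hardest case, $E_8$, it suffices to inspect six entries of fifteen matrices.
\end{itemize}

Section 2 collects what we quote, and Section 3 proves the counting lemma. Sections 4--7 prove Theorem \ref{thm:faces}, and Section 8 completes the proof of Theorem \ref{thm:facets}. Section 9 contains some remarks.

\section{Backgrounds}

\subsection{Cluster complexes}
Let $\Phi$ have rank $n$ and simple roots $\alpha_i$, $i\in I$. We take all roots of unit length, which does not affect the complex. Let $I=I_+\sqcup I_-$ be a bipartition of the Coxeter diagram, and let $t_\pm$ be the product of the simple reflections indexed by $I_\pm$. The vertices of $\Delta(\Phi)$ are the positive roots and the negative simple roots. The involution $\tau_\pm$ fixes $-\alpha_i$ for $i\in I_\mp$ and acts as $t_\pm$ on the other vertices. Put $\Gamma=\tau_-\tau_+$.

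\emph{Compatibility} is the symmetric $\Gamma$-invariant relation in which $-\alpha_i$ is compatible with another vertex $\beta$ exactly when $\alpha_i$ does not occur in $\beta$. The faces are the sets of pairwise compatible vertices.

For $i\in I_-$ and $p$ even, or $i\in I_+$ and $p$ odd, define $v(i,p)$ by
\[
v(i,p)=-\alpha_i\quad(p\in\{0,1\}),\qquad v(i,p+2)=\Gamma v(i,p).
\]
The following basic facts are from \cite{FZ}; see \cite{FR,BW} for the noncrystallographic types. They are needed only in Section 8.

\begin{enumerate}
\item[(C1)] $\Delta(\Phi)$ is a simplicial $(n-1)$-sphere with $\Cat(\Phi,1)$ facets. The link of an $(n-2)$-face is a cycle.
\item[(C2)] Let $h$ be even. The $v(i,p)$ with $2\le p\le h+1$ are the positive roots, each listed once, and $v(i,p+h+2)=v(i^*,p)$. Here $\alpha_{i^*}=-w_0\alpha_i$, where $w_0$ is the longest element of the Weyl or Coxeter group.
\end{enumerate}

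\subsection{Generalized cluster complexes}
The vertices of $\Delta^s(\Phi)$ are the negative simple roots and $s$ copies $\beta^1,\dots,\beta^s$ of each positive root $\beta$. The map $\Gamma_s$ sends $\beta^l$ to $\beta^{l+1}$ for $l<s$. It sends any other vertex to the first copy of its image under $\Gamma$. Compatibility and faces are defined as before, with $\Gamma_s$ in place of $\Gamma$. Like Eu and Fu, we work in the infinite families with the models of \cite[Section 5 and Example 4.4]{FR}, which are recalled where they are used.

Throughout, $d$ divides $sh+2$, $\omega$ is a primitive $d$-th root of unity, and \emph{invariant} means fixed by the subgroup of order $d$ in $C$. In Sections 5, 6 and 8, $t$ denotes the order of $\omega^2$.

\subsection{Values at roots of unity}
Write $[a]_q=1+q+\dots+q^{a-1}$ and $\qb{a}{b}_q$ for the Gaussian coefficient. Ordinary and Gaussian binomial coefficients are zero unless $0\le b\le a$. Let
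\[
\mu(m,j)=\binom{m+j-1}{j}
\]
be the number of $j$-element multisets from an $m$-element set. If $\eta$ is a primitive $t$-th root of unity, the $q$-Lucas theorem \cite{De} states that
\begin{equation}\label{eq:lucas}
\qb{at+b}{a't+b'}_\eta=\binom{a}{a'}\qb{b}{b'}_\eta\qquad(0\le b,b'<t).
\end{equation}
In particular,
\begin{equation}\label{eq:multi}
\qb{r}{tj}_\eta=\binom{\lfloor r/t\rfloor}{j},\qquad
\qb{tm+k-1}{k}_\eta=\begin{cases}\mu(m,j)&\text{if }k=tj,\\ 0&\text{if }t\nmid k.\end{cases}
\end{equation}

\section{Periodic diagrams}

Fix $s,m\ge1$. An \emph{arc} is a pair $(x,y)$ with $x\in\ZZ$ and $y-x\in\{s+1,2s+1,\dots\}\cup\{\infty\}$. An arc with $y=\infty$ is a \emph{ray}. Arcs $(x,y)$ and $(x',y')$ with $x\le x'$ \emph{cross} if $x<x'<y<y'$; thus two rays never cross. A \emph{diagram of period $m$} is a set of pairwise noncrossing arcs that is preserved by translation by $m$. Its \emph{size} is the number of arcs starting in $[0,m)$. A finite arc in a diagram has length at most $m$, since otherwise it crosses its translate.

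A \emph{side} of a diagram is one of its finite arcs or a unit segment $(x,x+1)$. Two sides are nested or have disjoint interiors. We give each arc a positive \emph{label}.
\begin{itemize}
\item The \emph{children} of a finite arc are the maximal sides properly contained in it. All sides have length $1$ modulo $s$, so there are $sa+1$ children for some $a\ge1$. The label is $a$.
\item The \emph{gap} of a ray is the interval from its starting point to that of the next ray. Its children are the maximal sides in the gap. If there are $c$ children, the label is $\lceil c/s\rceil$.
\end{itemize}
The \emph{weight} $w$ of the diagram is the sum of the labels of the arcs starting in $[0,m)$.

\begin{lem}\label{lem:weight}
A diagram without rays has $m-sw$ maximal sides per period. A diagram with rays, whose gaps in one period have lengths $g_1,\dots,g_p$, has weight $\sum\lceil g_i/s\rceil$. In particular, a diagram has no rays if and only if $sw<m$.
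\end{lem}

\begin{proof}
By induction, the length of a side is $1+sb$, where $b$ is the sum of the labels of the arcs contained in it, itself included. Sum this over the maximal sides in a period, or in a gap.
\end{proof}

\begin{lem}\label{lem:count}
Let $0\le r\le\lceil m/s\rceil$. There are $\mu(m,j)\binom rj$ diagrams of period $m$, size $j$ and weight at most $r$. For $r\ge1$, exactly $\mu(m,j)\binom{r-1}{j-1}$ of them have weight $r$.
\end{lem}

\begin{proof}
For each $x\in\ZZ$ in turn, write the labels of the arcs starting at $x$, longest arc first, and then a letter $e$ for the segment $(x,x+1)$. The resulting periodic word is specified by a multiset of $j$ starting points in $[0,m)$ and a sequence of $j$ positive labels with sum $w$. The stated formulas count these data. So it suffices to show that every such word with $w\le\lceil m/s\rceil$ comes from exactly one diagram.

Give $e$ the value $-1$, and give a label $a$ the value $sa$. Call a block of consecutive letters \emph{closed} if its total value is $-1$ and all its proper prefixes have nonnegative value. Running sums decrease only in steps of $1$, which gives three facts.
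\begin{enumerate}
\item A letter begins a closed block, necessarily unique, if and only if the running sum from that letter ever becomes negative.
\item A block is closed if and only if it is $e$, or a label $a$ followed by $sa+1$ closed blocks.
\item Every letter of a closed block begins a closed block inside it.
\end{enumerate}

In the word of a diagram, each side gives a closed block, by (2) and induction. The label $a$ of a ray is followed by at most $sa$ closed blocks and then by the label of the next ray, so its running sum is never negative. Hence the diagram is recovered by this rule: \emph{a label written at $x$ stands for $(x,x+\ell)$ if it begins a closed block with $\ell$ letters $e$, and for $(x,\infty)$ if it begins no closed block.}

Conversely, apply the rule to any word with $w\le\lceil m/s\rceil$. In a closed block, $\ell=1+sb$, where $b$ is the sum of its labels, so we obtain arcs. By (3), they do not cross, and the finite arcs starting at $x$ appear in strictly decreasing order of length, after any ray starting there. By (2), the finite arcs have the correct labels.

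Finally, a label $a$ that stands for a ray is followed by some number $c$ of closed blocks and then by the next such label. Here $sa-c\ge0$ by (1). Over one period these nonnegative differences add up to $sw-m$, which is less than $s$. Therefore $a=\lceil c/s\rceil$ and $c\ge1$. So the rays are distinct and correctly labeled, and the diagram has the given word.
\end{proof}

For instance, let $s=2$ and $m=5$. In the word with period $2\,e\,1\,e\,e\,e\,e$, the label $1$ begins the closed block $1\,e\,e\,e$, and the label $2$ is never closed. The diagram consists of the translates of $(1,4)$ and $(0,\infty)$.

\section{The cyclic sieving phenomenon for $\Delta^s(A_{n-1})$}

Let $N=sn+2$, and take a regular polygon with vertex set $\ZZ/N$. A diagonal is \emph{$s$-divisible} if the two boundary paths joining its ends have length $1$ modulo $s$. The $k$-faces of $\Delta^s(A_{n-1})$ are the sets of $k$ noncrossing $s$-divisible diagonals, and $\Gamma_s$ is $x\mapsto x+1$. The sieving polynomial is
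\begin{equation}\label{eq:G}
G(q)=\frac1{[k+1]_q}\qb{N+k-1}{k}_q\qb{n-1}{k}_q
=\frac1{[N+k]_q}\qb{N+k}{k+1}_q\qb{n-1}{k}_q .
\end{equation}
It is a polynomial because, by \eqref{eq:lucas}, a root of $[k+1]_q$ at which neither Gaussian coefficient in the first form vanishes would have order dividing both $n$ and $sn+1$.

\begin{pro}\label{pro:A}
Let $d\ge2$ and $m=N/d$. Then
\[
G(\omega)=\begin{cases}
\mu(m,j)\binom{\lfloor (n-1)/d\rfloor}{j}&\text{if }k=dj,\\[2pt]
\mu(m,j)\binom{n/2-1}{j-1}&\text{if $d=2$, $n$ is even and }k=2j-1,\\[2pt]
0&\text{otherwise.}\end{cases}
\]
\end{pro}

\begin{proof}
If $d\nmid k+1$, apply \eqref{eq:multi} to the first form of $G$. If $k+1=dj$, use the second form, whose denominator is $[d-1]_\omega\ne0$. By \eqref{eq:lucas}, its last factor vanishes unless $d\mid n$. This forces $d=2$, and \eqref{eq:lucas} gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces} in type $A_{n-1}$]
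Let $d\ge2$. The \emph{lifts} of a diagonal are the arcs of length at most $N/2$ whose ends reduce modulo $N$ to its ends. Two diagonals cross exactly when some of their lifts do. Thus the invariant faces correspond to the diagrams of period $m=N/d$ without rays.

By Lemma \ref{lem:weight}, these are the diagrams with $sdw<sn+2$, that is, with $dw\le n$. (The value $dw=n+1$ would require $s=1$, and then $d$ would divide both $n+1$ and $n+2$.) The face contains a diameter exactly when $d=2$ and there is one maximal side per period. This is the case $dw=n$.

So a diagram of size $j$ gives $k=dj$ diagonals if $dw\le n-1$, and $k=2j-1$ diagonals if $dw=n$. Lemma \ref{lem:count} now yields the values in Proposition \ref{pro:A}.

For $d=1$, consider the diagrams of period $m=sn+1$, weight $n$ and size $k+1$. Each consists of the translates of an arc of length $m$, in one of $m$ positions, and of a $k$-face drawn under that arc. Hence there are $\frac1m\mu(m,k+1)\binom{n-1}{k}=G(1)$ faces.
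\end{proof}

\section{The cyclic sieving phenomenon for $\Delta^s(B_n)$}

Let $M=sn+1$, and take a regular polygon with vertex set $\ZZ/2M$. The vertices of $\Delta^s(B_n)$ are the diameters and the centrally symmetric pairs of other $s$-divisible diagonals. Compatible means noncrossing, and $\Gamma_s$ is $x\mapsto x+1$. The sieving polynomial is
\begin{equation}\label{eq:H}
H(q)=\qb{M+k-1}{k}_{q^2}\qb nk_{q^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:faces} in type $B_n$]
Put $m=M/t$. By \eqref{eq:multi}, $H(\omega)$ equals $\mu(m,j)\binom{\lfloor n/t\rfloor}{j}$ if $k=tj$, and is zero if $t\nmid k$.

Lifting identifies the $k$-faces with the diagrams of period $M$ and size $k$ without rays. The translations by $M$ and by $2M/d$ generate $m\ZZ$. So the invariant $k$-faces are the diagrams of period $m$ and size $k/t$ with $sw<m$, that is, with $tw\le n$. By Lemma \ref{lem:count} there are $H(\omega)$ of them.
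\end{proof}

\section{The cyclic sieving phenomenon for $\Delta^s(D_n)$}

Let $n\ge2$ and $M=s(n-1)+1$, so that $\lceil M/s\rceil=n$. The model is that of $\Delta^s(B_{n-1})$, except that each diameter comes in two colors. Two vertices that are not both diameters are compatible when they do not cross.

The rules for diameters in \cite[Section 5.3]{FR} read as follows. Let $D(0,\ep)$, for $\ep\in\ZZ/2$, be the two copies of the diameter through $0$, and put $D(x,\ep)=\Gamma_s^xD(0,\ep)$ for $x\in\ZZ$. A half-turn changes the color $n$ times, so $D(x+M,\ep)=D(x,\ep+n)$. The two copies of one diameter are compatible. For $0<y-x<M$,
\begin{equation}\label{eq:rule}
D(x,\ep),\ D(y,\ep')\text{ are compatible}\iff \ep'-\ep\equiv\lceil (y-x)/s\rceil\pmod 2.
\end{equation}
The sieving polynomial is
\begin{equation}\label{eq:F}
\begin{split}
F(q)={}&\qb{M+k-1}{k}_{q^2}\left(\qb{n-1}{k}_{q^2}+q^n\qb{n-2}{k-1}_{q^2}+\qb{n-2}{k-2}_{q^2}\right)\\
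&+q^n\qb{M+k-2}{k}_{q^2}\qb{n-2}{k-2}_{q^2}.
\end{split}
\end{equation}

\begin{pro}\label{pro:D}
Put $m=M/t$ and $L=\mu(M,k-1)\binom{n-2}{k-2}$. If $t=1$, then
\begin{equation}\label{eq:D1}
F(\omega)=\mu(M,k)\left(\binom{n-2}{k}+(1+\omega^n)\binom{n-1}{k-1}\right)-\omega^nL.
\end{equation}
If $t\nmid k$, then $F(\omega)=0$. If $t\ge2$ and $k=tj$, then
\begin{equation}\label{eq:D2}
F(\omega)=\mu(m,j)\left(\binom{\lfloor(n-1)/t\rfloor}{j}+(1+\omega^n)\binom{n/t-1}{j-1}\right),
\end{equation}
where the second term is omitted unless $t\mid n$.
\end{pro}

\begin{proof}
For $t=1$, use Pascal's rule, noting that $\binom{M+k-2}{k}=\mu(M,k)-\mu(M,k-1)$.

Let $t\ge2$ and $\eta=\omega^2$. Since $t\mid M$, we have $n-2\not\equiv-1\pmod t$. By \eqref{eq:lucas}, $\qb{n-2}{r}_\eta=0$ whenever $r\equiv-1\pmod t$.

Suppose $t\nmid k$. The first line of \eqref{eq:F} vanishes by \eqref{eq:multi}. In the second line, the last factor vanishes if $k\equiv1\pmod t$, and $\qb{M+k-2}{k}_\eta$ vanishes otherwise.

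Suppose $k=tj$. Both Gaussian coefficients involving $M$ become $\mu(m,j)$, and $\qb{n-2}{k-1}_\eta=0$. Finally, $\qb{n-2}{k-2}_\eta$ equals $\binom{n/t-1}{j-1}$ if $t\mid n$, and is zero otherwise.
\end{proof}

The next lemma is a version of \cite[Lemma 9.1]{FR} for any number of diameters.

\begin{lem}\label{lem:color}
Let $Z\subset\ZZ$ be nonempty and $M$-periodic, with gaps of lengths $g_1,\dots,g_p$ in one period. The diameters through $Z$ can be given one color each, so as to be pairwise compatible, if and only if $\sum\lceil g_i/s\rceil=n$. There are then two such colorings. They are $\{D(x,\ep(x)):x\in Z\}$, where $\ep:Z\to\ZZ/2$ increases by $\lceil g/s\rceil$ across each gap of length $g$.
\end{lem}

\begin{proof}
A compatible coloring is a function $\ep$ with $\ep(y)-\ep(x)\equiv\lceil(y-x)/s\rceil$ for all $x,y\in Z$ such that $0<y-x\le M$. Here the case $y-x=M$ says that the coloring is well defined.

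Now $\lceil a\rceil+\lceil b\rceil-\lceil a+b\rceil$ is always $0$ or $1$. So, adding one gap at a time, the congruences force $\lceil(y-x)/s\rceil$ to equal the sum of $\lceil g/s\rceil$ over the gaps between $x$ and $y$. In particular $\sum\lceil g_i/s\rceil=n$. Conversely, this equality gives
\[
n\le\lceil(y-x)/s\rceil+\lceil(x+M-y)/s\rceil\le\sum\lceil g_i/s\rceil=n,
\]
which forces the same additivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces} in type $D_n$]
Call a face \emph{double} if it contains both copies of some diameter, and \emph{simple} otherwise. By \eqref{eq:rule}, a double face contains no further diameter.

In a simple face, replace a diameter through $x$ by the rays starting at the points of $x+M\ZZ$, and lift the other diagonals as before. By Lemmas \ref{lem:weight} and \ref{lem:color}, the diagrams obtained are those of period $M$ that have no arc of length $M$ and that either have no rays or have weight $n$. A diagram of the first kind comes from one face, and a diagram of the second kind from two.

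If the face is invariant, its diagram has period $m=M/t$. Conversely, take a diagram of the second kind that has period $m$. Its weight for that period is $n/t$, so $t\mid n$ and $\omega^n=\pm1$. Under translation by $2M/d=(2t/d)m$, each of its two colorings changes by $2n/d$. They are therefore invariant exactly when $d\mid n$. So \emph{the diagram accounts for $1+\omega^n$ invariant faces}.

Let $t\ge2$. No double face is invariant, and no diagram of period $m$ has an arc of length $M$. We thus count diagrams of period $m$ and size $j=k/t$; there are none if $t\nmid k$. Those without rays are those with $tw\le n-1$. The others have $w=n/t$. If $t\mid n$, then $n/t=\lceil m/s\rceil$, and every diagram of this weight has rays. Lemma \ref{lem:count} gives \eqref{eq:D2}.

Let $t=1$. By Lemma \ref{lem:weight}, a diagram without rays has an arc of length $M$ exactly when $w=n-1$. There are three kinds of faces.
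\begin{itemize}
\item Faces without diameters correspond to $w\le n-2$. They number $\mu(M,k)\binom{n-2}{k}$, and all are invariant.
\item In a double face, replace the two diameters by the arcs of length $M$ that lift them. This gives all diagrams of weight $n-1$ and size $k-1$. So there are $L$ double faces, and all are invariant.
\item There are $\mu(M,k)\binom{n-1}{k-1}$ diagrams of weight $n$ and size $k$. Those having an arc of length $M$ arise from the $L$ diagrams just counted by adding rays at the ends of these arcs. Each of the others accounts for $1+\omega^n$ invariant faces.
\end{itemize}
The total is \eqref{eq:D1}.
\end{proof}

\section{The cyclic sieving phenomenon for $\Delta^s(I_2(a))$}

Let $N=sa+2$. The complex $\Delta^s(I_2(a))$ is an $(s+1)$-regular graph on $\ZZ/N$. For odd $a$, $\Gamma_s$ is $x\mapsto x+1$. For even $a$, it is $x\mapsto x+2$, and every edge joins an even vertex to an odd one. The sieving polynomials are $1$ for the empty face and
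\begin{equation}\label{eq:I}
X_1(q)=\begin{cases}[N]_q&a\text{ odd},\\ [N]_{q^2}&a\text{ even},\end{cases}
\qquad X_2(q)=\frac{[N]_q\,[sa+a]_q}{[2]_q\,[a]_q}
\end{equation}
for the vertices and the edges. This case is immediate, as it is in \cite{EF}.

\begin{proof}[Proof of Theorem \ref{thm:faces} in type $I_2(a)$]
The claims for vertices and for $d=1$ are clear. If $d\ge3$, then $d\nmid a$, so $X_2(\omega)=0$. No edge is invariant, because no vertex is fixed and the ends of an edge cannot be exchanged.

Let $d=2$. For even $a$ the action is trivial, and $X_2(-1)=X_2(1)$. For odd $a$, the integer $s$ is even and $X_2(-1)=N/2$. The $s+1$ neighbors of $0$ form a set of odd size closed under negation, so they include $N/2$. The invariant edges are therefore the $N/2$ antipodal pairs.
\end{proof}

\section{The cases of exceptional types}

In the infinite families, Theorem \ref{thm:facets} is a special case of Theorem \ref{thm:faces}, because the polynomial for facets is $\prod[sh+d_i]_q/[d_i]_q$. This is immediate except in type $D_n$. There $sh=2(M-1)$, and it follows from
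\[
\qb{M+n-1}{n}_{q^2}+q^n\qb{M+n-2}{n}_{q^2}=\qb{M+n-2}{n-1}_{q^2}\frac{[2(M-1)+n]_q}{[n]_q}.
\]
From now on $s=1$ and $\Phi$ is exceptional. The case $d=1$ is (C1). If $\Phi\ne E_6$, then all degrees are even and $i^*=i$, so the case $d=2$ coincides with the case $d=1$.

\begin{pro}\label{pro:E}
In all remaining cases $\Cat(\Phi,\omega)=0$, except as shown below.
\[
\begin{array}{c|c|l|l}
\Phi&h&\text{degrees}&\text{nonzero values}\\ \hline
E_6&12&2,5,6,8,9,12&105\ \ (d=2)\\
E_7&18&2,6,8,10,12,14,18&\\
E_8&30&2,8,12,14,18,20,24,30&88\ \ (d=4),\quad 8\ \ (d=8)\\
F_4&12&2,6,8,12&\\
H_3&10&2,6,10&2\ \ (d=3,6)\\
H_4&30&2,12,20,30&8\ \ (d=4)
\end{array}
\]
\end{pro}

\begin{proof}
Each integer divides at least as many of the $h+d_i$ as of the $d_i$, so $\Cat(\Phi,q)$ is a polynomial. In the unlisted cases $d$ divides strictly more of the $h+d_i$, and the value is zero. In the listed cases the two sequences agree modulo $d$ up to order. The value is then the product of the multiples of $d$ among the $h+d_i$, divided by the product of those among the $d_i$.
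\end{proof}

\begin{lem}\label{lem:hopf}
Let $g$ be an even power of $\Gamma$ whose cycles on the vertices all have length $t$. Let $\varphi_j$ be the number of faces with $tj$ vertices that $g$ preserves. Then
\[
\varphi_1-\varphi_2+\varphi_3-\cdots=1+(-1)^{n-1}.
\]
\end{lem}

\begin{proof}
The Hopf trace formula \cite[Section 2.C]{Ha} says that the alternating sum of the traces of $g$ on the chain groups equals the same sum on homology. Being a square, $g$ has degree $1$ on the sphere, so the latter sum is $1+(-1)^{n-1}$. A preserved face with $tj$ vertices contributes $(-1)^{tj-1}(-1)^{(t-1)j}=(-1)^{j-1}$ to the former.
\end{proof}

Compatibility can be read off from the usual knitting recurrence. Let $A$ be the symmetric matrix with zero diagonal and entries $2\cos(\pi/m_{ij})$, where $(m_{ij})$ is the Coxeter matrix. It acts on the basis of simple roots. Put $U_r=0$ for $r<0$, and
\[
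U_0=\mathrm{Id},\qquad U_{r+1}=AU_r-U_{r-1}\quad(r\ge0).
\]

\begin{lem}\label{lem:U}
For $0\le\delta\le h$, two distinct vertices $v(j,p)$ and $v(i,p+\delta)$ are compatible if and only if $U_{\delta-2}(i,j)=0$. The entries of $U_r$ are nonnegative for $r\le h-2$.
\end{lem}

\begin{proof}
If a vector $x$ is supported on $I_\pm$, then $t_\pm x=-x$ and $t_\mp x=x+Ax$. Also $\Gamma\beta=t_-t_+\beta$ whenever $\beta$ and $\Gamma\beta$ are both positive. By (C2) and induction,
\[
v(i,p)=U_{p-2}\alpha_i+U_{p-3}\alpha_i\qquad(2\le p\le h+1),
\]
where the first term is supported on $I_-$ and the second on $I_+$. This gives the nonnegativity. For the first claim, rotate until $v(j,p)=-\alpha_j$, and read off the coefficient of $\alpha_j$ in the other vertex.
\end{proof}

We also use the classical foldings $f$ of the diagram of $E_6$ onto $F_4$ and of $E_8$ onto $H_4$ (for the latter see \cite{Lu}). Primes refer to the folded system. In both cases $h'=h$, and there is a linear map $\pi\alpha_i=c_i\alpha'_{f(i)}$ with $c_i>0$ and $\pi A=A'\pi$.
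\begin{itemize}
\item For $E_6$, the fibers of $f$ are the sets $\{i,i^*\}$. Take $c_i=\sqrt2$ if $i=i^*$, and $c_i=1$ otherwise.
\item Number $E_8$ as a path $1,\dots,7$, with node $8$ attached to node $5$. The fibers are $\{1,7\}$, $\{2,6\}$, $\{3,5\}$, $\{4,8\}$. Take $c_i=(1+\sqrt5)/2$ for $4\le i\le7$, and $c_i=1$ otherwise.
\end{itemize}
Then $\pi U_r=U'_r\pi$. By nonnegativity, for $r\le h-2$ and any node $J$ of the folded diagram,
\begin{equation}\label{eq:fold}
U'_r(J,f(j))=0\iff U_r(i,j)=0\text{ for all }i\in f^{-1}(J).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:facets}]
We show that the invariant facets are counted by the values in Proposition \ref{pro:E}.

\emph{Type $E_6$.} All cycles of $\Gamma^2$ have length $7$, so no facet is invariant for $d=7$ or $14$. For $d=2$, we have $\Gamma^7v(i,p)=v(i^*,p)$. By Lemma \ref{lem:U} and \eqref{eq:fold}, the invariant faces correspond to the faces of $\Delta(F_4)$.

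A maximal invariant face is a facet. Indeed, if a vertex $v$ could be added to it, so could $\Gamma^7v$, which is equal to or compatible with $v$. Hence there are $\Cat(F_4,1)=105$ invariant facets.

\emph{Reduction of the other types.} By (C2), all cycles of $\Gamma$ have length $M=(h+2)/2$. So a face is invariant exactly when it is preserved by $g=\Gamma^{M/t}$, whose cycles have length $t\ge2$. An invariant facet requires $t\mid\gcd(M,n)$. This disposes of $E_7$ and $F_4$, and leaves
\[
H_3\ \ (t=3),\qquad H_4\ \ (t=2,4),\qquad E_8\ \ (t=2,4,8).
\]
In each case $M/t$ is even, so Lemma \ref{lem:hopf} applies. When $t=n$ it gives the answer directly: $2$ for $H_3$, and $0$ for $H_4$ and $E_8$.

For the three cases left, we run the recurrence in type $E_8$. A string of digits denotes a sum of simple roots, so $557$ means $2\alpha_5+\alpha_7$. To get an entry, replace each digit of the previous entry by its neighbors in the diagram, and subtract the entry before that.
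\[
\begin{array}{r|lll||r|lll}
r&U_r\alpha_1&U_r\alpha_2&U_r\alpha_7&r&U_r\alpha_1&U_r\alpha_2&U_r\alpha_7\\ \hline
0&1&2&7&8&35&24468&355\\
1&2&13&6&9&248&13355&4468\\
2&3&24&5&10&135&224468&3557\\
3&4&35&48&11&246&133557&24668\\
4&5&468&35&12&357&244668&13557\\
5&68&557&246&13&468&35557&24468\\
6&57&4668&1357&14&55&446688&3355\\
7&46&3557&2468&&&&
\end{array}
\]
Put $u_i=\frac12U_{14}\alpha_i$. Since $U_{14}$ commutes with $A$, the last line determines all the $u_i$:
\begin{gather*}
u_3=Au_2-u_1=3557,\qquad u_4=Au_3-u_2=244668,\\
u_5=Au_4-u_3=1335557,\qquad u_6=Au_7=24468,\\
u_8=Au_5-u_4-u_6=2468.
\end{gather*}
Therefore $U_{14}(i,i)=0$ exactly for $i\in\{1,2,7\}$. In both $E_8$ and $H_4$, each node carries $16$ vertices $v(i,p)$, with $p$ taken modulo $32$, and $g$ adds $32/t$ to $p$.

\emph{Type $H_4$, $t=2$.} Lemma \ref{lem:hopf} gives $\varphi_2=\varphi_1$. An orbit at the node $J$ is a face exactly when $U'_{14}(J,J)=0$. By \eqref{eq:fold}, this holds only for the fiber $\{1,7\}$. So there are $8$ invariant facets.

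\emph{Type $E_8$, $t=4$.} Again $\varphi_2=\varphi_1$. An orbit at the node $i$ is a face exactly when $U_6(i,i)=U_{14}(i,i)=0$, that is, when $i\in\{1,2\}$. Each node carries four orbits, so there are $8$ invariant facets.

\emph{Type $E_8$, $t=2$.} The orbits that are faces are those at the nodes $1,2,7$, so $\varphi_1=24$. Take two distinct such orbits, through $v(j,p)$ and $v(i,p+\delta)$, with $0\le\delta<16$. Their union is a face exactly when $U_{\delta-2}(i,j)=U_{14-\delta}(i,j)=0$. The parity of $\delta$ is that of the distance from $i$ to $j$, and the table gives the following.
\[
\begin{array}{c|l|l}
(i,j)&r\le14\text{ with }U_r(i,j)\ne0&\text{admissible }\delta\\ \hline
(1,1)&0,10&6,8,10\\
(2,2)&0,2,8,10,12&8\\
(7,7)&0,6,10,12&6,10\\
(1,2)&1,9,11&1,7,9,15\\
(1,7)&6,12&0,4,6,10,12\\
(2,7)&5,7,11,13&5,11
\end{array}
\]
Hence $\varphi_2=8\bigl(\tfrac12(3+1+2)+4+5+2\bigr)=112$.

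Now $g$ acts on an invariant $6$-face by three transpositions, and it preserves the orientation of the sphere. It therefore reverses the link of that face, which is a cycle. Having no fixed vertex, it preserves exactly two edges of this cycle. So each invariant $6$-face lies in two invariant facets, while each invariant facet contains four invariant $6$-faces. Thus $\varphi_3=2\varphi_4$, and Lemma \ref{lem:hopf} yields
\[
\varphi_4=\varphi_2-\varphi_1=88.\qedhere
\]
\end{proof}

\section{Discussion and remarks}

The proof above, like that of Eu and Fu, uses the classification of root systems. It covers the same range as their theorems. In particular, it does not address the exceptional types for $s>1$, which they left as a conjecture.

The use of an arc of length $M$ for a doubled diameter is borrowed from the punctured polygon model of type $D$; compare the self-folded triangles of \cite{FST}. In that picture, our diagrams are lifts to the universal cover, and the rays end at the puncture.

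For $E_8$ and $g=\Gamma^8$ we found $(\varphi_1,\dots,\varphi_4)=(24,112,176,88)$. Three of these numbers agree with the computer table in the arXiv version of \cite{EF}. That table lists three orbits of $4$-faces of size $8$, whereas $\varphi_2=112$ corresponds to thirteen. This appears to be a misprint, since by Lemma \ref{lem:hopf} the other three entries already force $\varphi_2=112$.

\end{document}
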